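\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathbb{G}}
\newcommand{\dG}{\hat{\mathbb{G}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wW}{\mathcal{W}}
\newcommand{\mc}{\mathcal}
\newcommand{\ls}{L^1_\sharp(\G)}
\newcommand{\vn}{\mathit{VN}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ot}{\otimes}
\newcommand{\vnot}{\mathbin{\overline\otimes}}
\newcommand{\conv}{\star}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\pp}[2]{(#1\mid #2)}
\newcommand{\bigpp}[2]{\bigl(#1\bigm| #2\bigr)}
\DeclareMathOperator{\Tr}{Tr}
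\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The exact range of Bochner's theorem]
{The exact range of Bochner's theorem for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Bochner's theorem holds for a locally compact quantum group $\G$
if and only if $\G$ is coamenable; sufficiency is due to Daws and Salmi.
For arbitrary $\G$, a positive definite function is the transform of a
positive functional on $C_0^u(\dG)$ exactly when a single trace is finite, or
equivalently, when it is a bounded multiplier of $L^1(\dG)$. An example shows
that the other positive definite functions need not even be transforms of
weights. Finally, for each fixed $n$, a discrete quantum group is amenable if
and only if all its $n$-positive multipliers are completely positive. This
extends a result of De~Canni\`ere and Haagerup from free groups to all
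non-amenable discrete quantum groups.
\end{abstract}

\maketitle

\section{Introduction}

A positive definite function on a locally compact group $G$ determines a
positive functional on $C^*(G)$, whose norm is the value of the function at
the identity. For abelian $G$ this is the theorem of Bochner and Weil. On a
locally compact quantum group $\G$, evaluation at the identity is bounded on
$C_0(\G)$ only when $\G$ is coamenable, and the classical notion splits into
several. Daws and Salmi \cite{ds} compare the following four properties of
$x\in L^\infty(\G)$ (the notation is explained in the next section).
\begin{enumerate}[(1)]
\item $x$ is \emph{positive definite}:
$\ip{x^*}{\omega\conv\omega^\sharp}\ge0$ for all $\omega\in\ls$.
\item $x$ is the \emph{transform of a positive functional}:
$x=(\id\ot\hat\mu)(\wW^*)$ for some $\hat\mu\in C_0^u(\dG)^*_+$.
\item $x$ is a \emph{completely positive multiplier} of $L^1(\dG)$.
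\item $x$ is \emph{completely positive definite}: some normal completely
positive map $\Phi$ on $\B(L^2(\G))$ satisfies
\[
\ip{x^*}{\omega_{\xi,\alpha}\conv\omega_{\eta,\beta}^\sharp}
=\pp{\Phi(\theta_{\xi,\eta})\beta}{\alpha}
\qquad\bigl(\xi,\eta\in D(P^{1/2}),\ \alpha,\beta\in D(P^{-1/2})\bigr).
\]
\end{enumerate}
Daws \cite{daws} proved that (2)$\iff$(3)$\implies$(4). The two main theorems
of \cite{ds} are that (4)$\implies$(3) for every $\G$, and that
(1)$\implies$(2) for coamenable $\G$. We refer to the last implication as
\emph{Bochner's theorem}. It fails for the dual of the free group
\cite[Example~17]{ds}. Later work on positive definite functions has either
assumed coamenability where Bochner's theorem is needed, as Runde and Viselter
do in their version of Godement's square root theorem \cite{rv}, or has taken
(2) as the definition \cite{ks}.

In (3) one may likewise try to weaken complete positivity to $n$-positivity.
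This is possible when both $\G$ and $\dG$ are coamenable
\cite[Corollary~21]{ds}, and De~Canni\`ere and Haagerup showed that it is
impossible for non-abelian free groups \cite[Corollary~4.8]{dch}. Both of the
counterexamples just mentioned rest on harmonic analysis special to free
groups.

Our main results are the following.
\begin{itemize}
\item Bochner's theorem holds for $\G$ if and only if $\G$ is coamenable. The
same is true of Godement's theorem (Theorem~\ref{thm:main}).
\item For any $\G$, a positive definite $x$ satisfies (2) as soon as
$\sum_i\ip{x^*}{\omega_{\xi_i,\alpha}\conv\omega_{\xi_i,\alpha}^\sharp}$ is
bounded over orthonormal families $(\xi_i)$ for one non-zero $\alpha$. It is
also enough that $x$ be a multiplier of $L^1(\dG)$, with no positivity or
complete boundedness assumed of the multiplier (Theorem~\ref{thm:criterion}).
\item Bochner's theorem cannot be restored by admitting infinite measures.
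There is a non-zero positive definite function which dominates no non-zero
transform of a positive functional, and so is not given by a lower
semicontinuous weight (Example~\ref{ex:singular}).
\item For discrete $\G$ and any fixed $n$, complete positivity in (3) can be
replaced by $n$-positivity if and only if $\G$ is amenable
(Theorem~\ref{thm:npos}). This appears to be new even for discrete groups.
Without discreteness it is false (Example~\ref{ex:nondiscrete}).
\end{itemize}

Section~\ref{sec:mass} proves a trace formula which replaces the value of $x$
at the identity, and deduces the second result. In Section~\ref{sec:bochner}
we apply the formula to the Green function of a random walk on $\dG$, which by
a criterion of Kesten type can be made to converge whenever $\G$ is not
coamenable. Section~\ref{sec:npos} treats $n$-positive multipliers. There we
show that, if they are all completely positive, then pure states on $C(\dG)$
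factorise with a bounded number of terms, and that this forces coamenability.

\section{Preliminaries}

We use the theory of \cite{kv,kv-vn} with the notation of \cite{ds}. Inner
products are linear in the first variable,
$\omega_{\xi,\eta}(y)=\pp{y\xi}{\eta}$ and
$\theta_{\xi,\eta}\zeta=\pp{\zeta}{\eta}\xi$. The left and right
multiplicative unitaries $W\in L^\infty(\G)\vnot L^\infty(\dG)$ and
$V\in L^\infty(\dG)'\vnot L^\infty(\G)$ satisfy
\[
\Delta(y)=W^*(1\ot y)W=V(y\ot1)V^*\qquad(y\in L^\infty(\G)),
\]
and the slices $(\id\ot\omega)(V)$ are $\sigma$-weakly dense in
$L^\infty(\dG)'$. If $y\in L^\infty(\G)\cap L^\infty(\dG)$, then
$\Delta(y)=y\ot1$ and so $y$ is a scalar. Hence $L^\infty(\G)'$ and
$L^\infty(\dG)'$ together generate $\B(L^2(\G))$.

The antipode is $S=R\tau_{-\ii/2}$, where $\tau_t(y)=P^{\ii t}yP^{-\ii t}$.
The dense subalgebra $\ls$ of $L^1(\G)$ consists of those $\omega$ for which
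$y\mapsto\overline{\omega(S(y)^*)}$ extends from $D(S)$ to some
$\omega^\sharp\in L^1(\G)$. It is a $*$-algebra, and its products span a dense
subspace of $L^1(\G)$ because $\Delta$ is injective. Call $\alpha\in L^2(\G)$
\emph{admissible} if $\omega_{\xi,\alpha}\in\ls$ for all $\xi\in D(P^{1/2})$.
Every vector in $D(P^{-1/2})$ is admissible \cite[Section~2]{ds}.

The enveloping C*-algebra of $\ls$ is $C_0^u(\dG)$, the canonical map being
$\lambda_u(\omega)=(\omega\ot\id)(\wW)$. By \cite[Corollary~4.3]{kus}, the
non-degenerate $*$-representations of $\ls$ are exactly the maps
$\omega\mapsto(\omega\ot\id)(Y)$ with $Y$ a unitary corepresentation of $\G$.
For a normal functional $\rho$, we have $(\id\ot\rho)(Y)\in D(S)$ and
$S((\id\ot\rho)(Y))=(\id\ot\rho)(Y^*)$; this follows from
\cite[Lemma~4]{ds}.

Let $B(\G)$ be the set of all $(\id\ot\hat\mu)(\wW^*)$ with
$\hat\mu\in C_0^u(\dG)^*$, and let $B_+(\G)$ be the subset where
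$\hat\mu\ge0$. The functional is determined by its transform. We have
$y\in B_+(\G)$ if and only if $y^*=(\id\ot\omega_{\kappa,\kappa})(Y)$ for a
unitary corepresentation $Y$ and a vector $\kappa$, and then
$\|\hat\mu\|=\|\kappa\|^2$. If $x=(\id\ot\hat\mu)(\wW^*)$, then
$\ip{x^*}{\omega\conv\omega^\sharp}$ is the complex conjugate of
$\hat\mu(\lambda_u(\omega)\lambda_u(\omega)^*)$. Therefore
\begin{equation}\label{eq:Bplus}
B_+(\G)=\{x\in B(\G): x\text{ is positive definite}\}.
\end{equation}

The homomorphism $\hat\lambda(\hat\omega)=(\id\ot\hat\omega)(W^*)$ maps
$L^1(\dG)$ injectively onto a dense subalgebra $A(\G)$ of $C_0(\G)$, and
$A(\G)\subseteq B(\G)$. An element $x\in L^\infty(\G)$ is a \emph{left
multiplier} of $L^1(\dG)$ if $xA(\G)\subseteq A(\G)$. Then
$\hat\lambda(L_x\hat\omega)=x\hat\lambda(\hat\omega)$ defines an operator
$L_x$, bounded by the closed graph theorem. A left multiplier
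$x\in M(C_0(\G))$ is \emph{$n$-positive}, or \emph{completely positive}, if
$L_x^*\colon L^\infty(\dG)\to L^\infty(\dG)$ is.

Finally we need the GNS construction of \cite[Lemma~8]{ds}. For a positive
definite $x$ there are a Hilbert space $H$, a linear map
$\Lambda\colon\ls\to H$ with dense range, and a non-degenerate
$*$-representation $\pi$ of $\ls$ on $H$ such that
\[
\pp{\Lambda(\omega)}{\Lambda(\nu)}=\ip{x^*}{\nu^\sharp\conv\omega},\qquad
\pi(\omega)\Lambda(\nu)=\Lambda(\omega\conv\nu).
\]
We write $U$ for the unitary corepresentation with
$\pi(\omega)=(\omega\ot\id)(U)$.

\section{The mass of a positive definite function}\label{sec:mass}

In this section $\G$ is arbitrary. Define the \emph{mass} of a positive
definite $x$ by $m(x)=\|\hat\mu\|$ if $x$ is the transform of a positive
functional $\hat\mu$, and $m(x)=\infty$ otherwise. Our aim is to compute
$m(x)$ directly from $x$.

Let $\alpha$ be admissible, and let $F\subseteq D(P^{1/2})$ be a
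finite-dimensional subspace with orthonormal basis $(\xi_i)$. Put
\[
t_F(x,\alpha)
=\sum_i\ip{x^*}{\omega_{\xi_i,\alpha}\conv\omega_{\xi_i,\alpha}^\sharp}
=\sum_i\|\Lambda(\omega_{\xi_i,\alpha}^\sharp)\|^2,
\qquad t(x,\alpha)=\sup_F t_F(x,\alpha).
\]
Being a squared Hilbert--Schmidt norm, $t_F(x,\alpha)$ does not depend on the
basis and increases with $F$. The following lemma lets us pass from one vector
$\alpha$ to all vectors.

\begin{lemma}\label{lem:invariant}
Let $x$ be positive definite, and put $z_\nu=(\id\ot\nu)\Delta(x^*)$ for
$\nu\in\ls$. Let $\mc E$ be the space of pairs
$(\beta,\Theta)\in L^2(\G)\oplus(L^2(\G)\ot H)$ such that
\begin{equation}\label{eq:E}
\bigpp{U(\xi\ot\Lambda(\nu))}{\Theta}=\pp{z_\nu\xi}{\beta}
\qquad(\xi\in L^2(\G),\ \nu\in\ls).
\end{equation}
If $(\beta,\Theta)\in\mc E$ and $c\in\B(L^2(\G))$, then
$(c\beta,(c\ot1)\Theta)\in\mc E$.
\end{lemma}

\begin{proof}
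As $\mc E$ is closed, the operators $c$ which preserve $\mc E$ in this sense
form a weakly closed algebra. It contains $L^\infty(\G)'$, since for $c$ in
this commutant, $c^*$ commutes with $z_\nu$ and $c^*\ot1$ commutes with $U$.
It remains to show that it contains $L^\infty(\dG)'$.

Let $(\beta,\Theta)\in\mc E$. For $\omega,\nu\in\ls$ we have
$z_{\omega\conv\nu}=(\id\ot\omega)\Delta(z_\nu)$, so \eqref{eq:E} gives
\[
\bigpp{U\bigl(\xi\ot(\omega\ot\id)(U)\Lambda(\nu)\bigr)}{\Theta}
=\bigpp{(\id\ot\omega)\Delta(z_\nu)\xi}{\beta}.
\]
By continuity this holds for all $\omega\in L^1(\G)$. Fix $\gamma\in L^2(\G)$,
and let $\Theta_\gamma\in L^2(\G)\ot L^2(\G)\ot H$ be the vector with $\Theta$
in the first and third legs and $\gamma$ in the second. Taking
$\omega=\omega_{\xi',\gamma}$, we obtain
\[
\bigpp{U_{13}U_{23}(Z\ot\Lambda(\nu))}{\Theta_\gamma}
=\pp{\Delta(z_\nu)Z}{\beta\ot\gamma}
\]
for $Z=\xi\ot\xi'$, and hence for all $Z\in L^2(\G)\ot L^2(\G)$. Now
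$U_{13}U_{23}=V_{12}U_{13}V_{12}^*$ and $\Delta(z_\nu)=V(z_\nu\ot1)V^*$. With
$Z=V(\xi\ot\xi')$ and $c=(\id\ot\omega_{\xi',\gamma})(V)$, the last equality
becomes
\[
\bigpp{(c\ot1)U(\xi\ot\Lambda(\nu))}{\Theta}=\pp{cz_\nu\xi}{\beta}.
\]
Thus $c^*$ preserves $\mc E$. Such operators $c^*$ are $\sigma$-weakly dense
in $L^\infty(\dG)'$.
\end{proof}

We use the convention $0\cdot\infty=0$.

\begin{theorem}\label{thm:trace}
If $x$ is positive definite and $\alpha$ is admissible, then
\[
t(x,\alpha)=\|\alpha\|^2\,m(x).
\]
\end{theorem}

\begin{proof}
Suppose first that $m(x)<\infty$, say $x^*=(\id\ot\omega_{\kappa,\kappa})(Y)$.
If $p_F$ is the projection onto $F$, then
\[
t_F(x,\alpha)=\sum_i\|(\omega_{\xi_i,\alpha}\ot\id)(Y)^*\kappa\|^2
=\|(p_F\ot1)Y^*(\alpha\ot\kappa)\|^2,
\]
which increases to $\|\alpha\|^2\|\kappa\|^2=\|\alpha\|^2m(x)$.

It remains to show that $x\in B_+(\G)$ when $\|\alpha\|=1$ and
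$t(x,\alpha)<\infty$. Consider the linear functional
$\xi\ot\eta\mapsto\pp{\eta}{\Lambda(\omega_{\xi,\alpha}^\sharp)}$ on the
algebraic tensor product of $D(P^{1/2})$ and $H$. Writing a tensor as
$\sum_i\xi_i\ot\eta_i$ with $(\xi_i)$ orthonormal, we see that its norm is at
most $t(x,\alpha)^{1/2}$. Since $U$ is unitary, there is
$\Theta\in L^2(\G)\ot H$ with
\[
\bigpp{U(\xi\ot\Lambda(\nu))}{\Theta}
=\pp{\Lambda(\nu)}{\Lambda(\omega_{\xi,\alpha}^\sharp)}
=\ip{x^*}{\omega_{\xi,\alpha}\conv\nu}=\pp{z_\nu\xi}{\alpha}
\]
for $\xi\in D(P^{1/2})$ and $\nu\in\ls$. So $(\alpha,\Theta)\in\mc E$.

Define $\kappa\in H$ by $(\theta_{\alpha,\alpha}\ot1)\Theta=\alpha\ot\kappa$.
Lemma~\ref{lem:invariant} with $c=\theta_{\beta,\alpha}$ shows that
$(\beta,\beta\ot\kappa)\in\mc E$ for every $\beta$. Consequently
$z_\nu=(\id\ot\omega_{\Lambda(\nu),\kappa})(U)$, and so
\[
\pp{\Lambda(\nu)}{\Lambda(\omega^\sharp)}=\ip{x^*}{\omega\conv\nu}
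=\pp{\pi(\omega)\Lambda(\nu)}{\kappa}\qquad(\omega,\nu\in\ls).
\]
The outer terms show that $\Lambda(\omega^\sharp)=\pi(\omega^\sharp)\kappa$
for all $\omega$. Hence
$\ip{x^*}{\omega\conv\nu}=\pp{\pi(\omega\conv\nu)\kappa}{\kappa}$. By density
of products, $x^*=(\id\ot\omega_{\kappa,\kappa})(U)$.
\end{proof}

\begin{propn}\label{prop:product}
The mass is additive and weak$^*$ lower semicontinuous on the cone of positive
definite functions. If $x$ is positive definite and $y\in B_+(\G)$, then $xy$
is positive definite and $m(xy)=m(x)m(y)$.
\end{propn}

\begin{proof}
By Theorem~\ref{thm:trace}, $m$ is the limit of an increasing net of additive,
weak$^*$ continuous functions. This gives the first statement.

Write $y^*=(\id\ot\omega_{\kappa,\kappa})(Y)$, let $(e_k)$ be an orthonormal
basis of the space of $Y$, and put $p_k=(\id\ot\omega_{e_k,\kappa})(Y)$ and
$q_k=(\id\ot\omega_{\kappa,e_k})(Y)$. Then, with $\sigma$-weakly convergent
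sums,
\[
\Delta(y^*)=\sum_kp_k\ot q_k,\qquad \sum_kp_kp_k^*=m(y)1,\qquad S(q_k)=p_k^*.
\]
For $\omega\in\ls$ define $\omega_k(a)=\omega(p_ka)$. If $a\in D(S)$, then
\[
\omega^\sharp(q_ka)=\overline{\omega\bigl((S(a)S(q_k))^*\bigr)}
=\overline{\omega_k(S(a)^*)}.
\]
So $\omega_k\in\ls$ and $\omega_k^\sharp(a)=\omega^\sharp(q_ka)$. It follows
that
\[
\ip{(xy)^*}{\omega\conv\omega^\sharp}
=\sum_k\ip{(p_k\ot q_k)\Delta(x^*)}{\omega\ot\omega^\sharp}
=\sum_k\ip{x^*}{\omega_k\conv\omega_k^\sharp}\ge0.
\]
Let $\alpha$ be an admissible unit vector. If $\omega=\omega_{\xi,\alpha}$,
then $\omega_k=\omega_{\xi,p_k^*\alpha}$. Hence each $p_k^*\alpha$ is
admissible and $t_F(xy,\alpha)=\sum_kt_F(x,p_k^*\alpha)$. By monotone
convergence and Theorem~\ref{thm:trace},
\[
m(xy)=\sum_k\|p_k^*\alpha\|^2m(x)=m(y)m(x).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\G$ be any locally compact quantum group. For a positive definite
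$x\in L^\infty(\G)$, the following are equivalent.
\begin{enumerate}[(a)]
\item $x=(\id\ot\hat\mu)(\wW^*)$ for some $\hat\mu\in C_0^u(\dG)^*_+$.
\item $x$ is a left multiplier of $L^1(\dG)$.
\item $xy\in B(\G)$ for one non-zero $y\in B_+(\G)$.
\item $t(x,\alpha)<\infty$ for one non-zero $\alpha\in D(P^{-1/2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:trace} gives (a)$\iff$(d). Members of $B_+(\G)$ are
multipliers \cite{daws}, so (a)$\implies$(b). For (b)$\implies$(c), take
$y=\hat\lambda(\hat\omega)$ with $\hat\omega$ a state. If (c) holds, then
$xy\in B_+(\G)$ by Proposition~\ref{prop:product} and \eqref{eq:Bplus}. So
$m(x)m(y)<\infty$, and (a) follows because $m(y)>0$.
\end{proof}

\begin{remark}
Suppose that a positive definite $x$ satisfies the identity in condition (4)
of the introduction for some bounded linear map $\Phi$ defined on the
finite-rank operators. Then
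$t_F(x,\alpha)=\pp{\Phi(p_F)\alpha}{\alpha}\le\|\Phi\|\,\|\alpha\|^2$, so (d)
holds. In particular, Theorem~\ref{thm:criterion} contains the implication
(4)$\implies$(3) of \cite[Theorem~9]{ds}.
\end{remark}

\section{Bochner's theorem characterises coamenability}\label{sec:bochner}

We need a form of Kesten's criterion \cite{kesten}. Quantum versions of this
criterion are well known (see \cite{banica} for the compact case, due to
Skandalis, and \cite{krajczok}), and we include a proof of the one we use. Let
$\mc N_\varphi=\{y\in L^\infty(\G):\varphi(y^*y)<\infty\}$, where $\varphi$ is
the left Haar weight.

\begin{lemma}\label{lem:kesten}
If $\G$ is not coamenable, then there is a state $\hat\omega\in L^1(\dG)$ with
$\|\hat\lambda(\hat\omega)\|<1$ and $\hat\lambda(\hat\omega)\in\mc N_\varphi$.
\end{lemma}

\begin{proof}
Suppose that $\|\hat\lambda(\hat\omega)\|=1$ for all states
$\hat\omega\in L^1(\dG)$. Separating the convex set of these elements from the
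open unit ball of $C_0(\G)$, we find $\epsilon\in C_0(\G)^*$ of norm one which
equals $1$ on all of them. Then
$\epsilon(\hat\lambda(\hat\omega))=\hat\omega(1)$ for all
$\hat\omega\in L^1(\dG)$. So $\epsilon$ is a character with
$(\epsilon\ot\id)(W)=1$, and $\G$ is coamenable \cite[Theorem~3.1]{bt}.

Hence $\|\hat\lambda(\omega_{\zeta,\zeta})\|<1$ for a non-empty open set of
unit vectors $\zeta$. Choose one of the form $\zeta=\hat J\hat\Lambda(b)$ with
$b\in\mc N_{\hat\varphi}$, where $\hat\Lambda$ and $\hat J$ are the GNS map
and modular conjugation of $\hat\varphi$. For $a\in\mc N_{\hat\varphi}$ we
have $a\zeta=\hat Jb\hat J\hat\Lambda(a)$, and so
$|\omega_{\zeta,\zeta}(a^*)|\le\|b\|\,\|\hat\Lambda(a)\|$. Since $\varphi$ is
the dual weight of $\hat\varphi$, this gives
$\hat\lambda(\omega_{\zeta,\zeta})\in\mc N_\varphi$ by the construction of the
dual weight \cite{kv-vn}.
\end{proof}

\begin{theorem}\label{thm:main}
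For a locally compact quantum group $\G$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\G$ is coamenable.
\item Every positive definite $x\in L^\infty(\G)$ is the transform of a
positive functional on $C_0^u(\dG)$.
\item Every positive definite $x\in\mc N_\varphi$ equals
$\hat\lambda(\omega_{\zeta,\zeta})$ for some $\zeta\in L^2(\G)$.
\item Every positive definite $x\in C_0(\G)\cap\mc N_\varphi$ is a left
multiplier of $L^1(\dG)$.
\end{enumerate}
If they fail, then $B_+(\G)$ is meagre, for the norm topology, in the closed
cone of positive definite functions.
\end{theorem}

\begin{proof}
The implication (a)$\implies$(b) is \cite[Theorem~15]{ds}, and
(a)$\implies$(c) is the main theorem of \cite[Section~2]{rv}. Each of (b) and
(c) implies (d).

Suppose that $\G$ is not coamenable. Let $v=\hat\lambda(\hat\omega)$ be as in
Lemma~\ref{lem:kesten}, and put
\[
g=\sum_{k\ge1}v^k=(1-v)^{-1}v.
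\]
The series converges in norm and $v^k=\hat\lambda(\hat\omega^{\conv k})$, so
$g$ is positive definite and lies in $C_0(\G)$. It also lies in the left ideal
$\mc N_\varphi$. Since $g=v+gv$ and $m(v)=1$, Proposition~\ref{prop:product}
gives $m(g)=1+m(g)$. Thus $m(g)=\infty$, and $g$ is not a left multiplier by
Theorem~\ref{thm:criterion}. So (d) fails.

Moreover, $m(x+\varepsilon g)=\infty$ for every positive definite $x$ and
$\varepsilon>0$. Hence the closed sets $\{m\le k\}$, whose union is $B_+(\G)$,
have empty interior in the cone.
\end{proof}

The positive definite functions in \cite[Example~17]{ds} are transforms of
infinite positive measures on the free group. One might therefore expect a
Bochner theorem for all $\G$ in which $\hat\mu$ is allowed to be a lower
semicontinuous weight. This is false, even for Kac algebras.

\begin{example}\label{ex:singular}
Let $\Gamma$ be the free group on generators $g_k$, $k\in\Z$, and let
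$\vartheta$ be the automorphism $g_k\mapsto g_{k+1}$, extended to
$\vn(\Gamma)$. Write $\Delta_0$, $S_0$ and $\tr$ for the comultiplication,
antipode and trace of $\vn(\Gamma)$. Let $\G$ be the semidirect product of
$\hat\Gamma$ by $\Z$ (a special case of the bicrossed product \cite{vv}). This
is the Kac algebra with $L^\infty(\G)=\ell^\infty(\Z,\vn(\Gamma))$, Haar
weight $y\mapsto\sum_n\tr(y(n))$, and
\[
\Delta(y)(l,n)=(\id\ot\vartheta^{-l})\Delta_0(y(l+n)),\qquad
S(y)(n)=\vartheta^nS_0(y(-n)).
\]
If $e_{k,l}$ are the matrix units on $\ell^2(\Z)$, then
$Y(n)=\sum_k\lambda(g_k)\ot e_{k,k-n}$ defines a unitary corepresentation of
$\G$. For $\xi,\eta\in\ell^2(\Z)$,
\[
(\id\ot\omega_{\xi,\eta})(Y)(n)=\sum_k\xi_{k-n}\overline{\eta_k}\,\lambda(g_k).
\]
The inequality $\|\sum_kc_k\lambda(g_k)\|\le2\|c\|_2$ (see \cite{leinert,ao})
shows that
\[
\|(\id\ot\omega_{\xi,\eta})(Y)\|\le2\|\xi\|_4\|\eta\|_4.
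\]
Take $\xi_k=(1+|k|)^{-1/2}$, so that $\xi\in\ell^4(\Z)\setminus\ell^2(\Z)$,
and define $x$ by
\[
x^*(n)=\sum_k\xi_{k-n}\xi_k\lambda(g_k).
\]
Truncating $\xi$, we see that $x$ is a norm limit of members of $B_+(\G)$. So
$x$ is a non-zero positive definite element of $M(C_0(\G))$.

We claim that the only $\hat\mu\in C_0^u(\dG)^*_+$ with
\begin{equation}\label{eq:dominated}
\hat\mu(\lambda_u(\omega)\lambda_u(\omega)^*)
\le\ip{x^*}{\omega\conv\omega^\sharp}\qquad(\omega\in L^1(\G))
\end{equation}
is $\hat\mu=0$. The functionals $\omega_{n,g}(y)=\tr(y(n)\lambda(g)^*)$, for
$n\in\Z$ and $g\in\Gamma$, span a dense subspace of $L^1(\G)=\ls$, and
\[
\omega_{l,g}\conv\omega_{n,h}=\delta_{h,\vartheta^{-l}(g)}\,\omega_{l+n,g},
\qquad\omega_{n,g}^\sharp=\omega_{-n,\vartheta^{-n}(g)}.
\]
Hence the $E_{k,l}=\omega_{k-l,g_k}$ are matrix units, and
$\ip{x^*}{E_{k,l}}=\xi_k\xi_l$. For a finitely supported $\eta$, put
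$b_\eta=\sum_k\eta_k\lambda_u(E_{k,0})$. Then $\|b_\eta\|\le\|\eta\|_2$, so
the seminorm $\eta\mapsto\hat\mu(b_\eta b_\eta^*)^{1/2}$ is
$\ell^2$-continuous. By \eqref{eq:dominated} it is at most
$|\sum_k\eta_k\xi_k|$. As $\xi\notin\ell^2(\Z)$, it vanishes on an
$\ell^2$-dense subspace, and so vanishes identically. Thus $\hat\mu$
annihilates the projection $\lambda_u(\omega_{0,g})$ when $g$ is one of the
$g_k$. It does so for all other $g$ as well, since then
$\ip{x^*}{\omega_{0,g}}=0$. Finally
$\omega_{n,g}=\omega_{0,g}\conv\omega_{n,g}$, and the Cauchy--Schwarz
inequality gives $\hat\mu=0$.

A lower semicontinuous weight on a C*-algebra is the supremum of the positive
functionals it dominates \cite{combes}. So no such weight $\psi$ on
$C_0^u(\dG)$ satisfies
$\psi(\lambda_u(\omega)\lambda_u(\omega)^*)=\ip{x^*}{\omega\conv\omega^\sharp}$
for all $\omega$.
\end{example}

We do not know whether $B_+(\G)$ is always weak$^*$-dense in the cone of
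positive definite functions.

\section{$n$-positive multipliers and amenability}\label{sec:npos}

Theorem~\ref{thm:criterion} removes the coamenability of $\G$ from the part of
\cite[Corollary~21]{ds} which concerns multipliers.

\begin{propn}\label{prop:npos}
If $\dG$ is coamenable, then every $1$-positive multiplier of $L^1(\dG)$ lies
in $B_+(\G)$, and so is completely positive.
\end{propn}

\begin{proof}
When $\dG$ is coamenable, a $1$-positive multiplier is positive definite
\cite[Proposition~20]{ds}. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

We shall prove the converse for discrete $\G$. Until the end of the proof of
Theorem~\ref{thm:npos}, $\G$ is discrete, and $\Delta$, $S$, $R$ and $\tau$
refer to the compact quantum group $\dG$. Let $A=C(\dG)$ be its reduced
C*-algebra and $\mc O\subseteq A$ the Hopf $*$-algebra of matrix coefficients.
The Haar state $h$ is faithful. We denote its GNS vector, modular conjugation
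and modular group by $\Omega$, $J$ and $\sigma$. There is an antiunitary
involution $I$ with $R(a)=Ia^*I$.

Corepresentations $v=[v_{ij}]$ of $\dG$ will be unitary and
finite-dimensional, and $\chi_v=\sum_iv_{ii}$. We recall some standard facts
\cite[Chapter~1]{nt}. To each $v$ is attached a positive invertible matrix
$\rho=\rho_v$, compatibly with direct sums and tensor products, such that
\[
[\tau_z(v_{ij})]=\rho^{\ii z}v\rho^{-\ii z},\qquad
[\sigma_z(v_{ij})]=\rho^{\ii z}v\rho^{\ii z}.
\]
Also $S(v_{ij})=v_{ji}^*$, and $\bar v=[R(v_{ji})]$ is again a
corepresentation. Coefficients of inequivalent irreducible corepresentations
are orthogonal for both $h(ab^*)$ and $h(b^*a)$. If $v$ is irreducible and
$\rho$ is diagonal, then
\begin{equation}\label{eq:orth}
h(v_{ij}v_{kl}^*)=\delta_{ik}\delta_{jl}\frac{\rho_j}{\Tr\rho},\qquad
h(v_{kl}^*v_{ij})=\delta_{ik}\delta_{jl}\frac{\rho_i^{-1}}{\Tr\rho}.
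\end{equation}

The first lemma adapts the duality between $n$-positive maps and vectors of
Schmidt rank at most $n$ \cite{th}. The identity \eqref{eq:flip} in its proof
amounts to the formula for the KMS-adjoint of a convolution operator
\cite{cfk}.

\begin{lemma}\label{lem:witness}
Let $c\in\mc O$ be self-adjoint but not positive. Suppose that
$\pp{\Delta(c)Z}{Z}\ge0$ whenever $Z\in L^2(\G)\ot L^2(\G)$ is a sum of $n$
elementary tensors. Then there is a finitely supported $n$-positive multiplier
which is not positive definite.
\end{lemma}

\begin{proof}
For $b\in\mc O$ define $h_b\in L^1(\dG)$ by
\[
h_b(a)=h(a\sigma_{-\ii/2}(b))=\pp{aJb^*J\Omega}{\Omega}.
\]
For $a,b\in\mc O$ we have $h_b(a)=h_a(b)$ and
$h_{a^*b}=\omega_{Ja\Omega,Jb\Omega}$. We also have
\begin{equation}\label{eq:flip}
(h_b\ot\id)\Delta(a)=R\bigl((h_a\ot\id)\Delta(b)\bigr).
\end{equation}
Indeed, if $v$ is irreducible with $\rho$ diagonal, $a=v_{ij}$ and
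$b=v_{kl}^*$, then \eqref{eq:orth} and
$R(v_{jl}^*)=(\rho_l/\rho_j)^{1/2}v_{lj}$ show that both sides equal
$\delta_{ik}(\rho_l/\rho_i)^{1/2}v_{lj}/\Tr\rho$. If $a$ and $b^*$ are
coefficients of inequivalent irreducibles, both sides vanish.

Let $x=\hat\lambda(h_c)$. This is a finitely supported multiplier, with
$L_x^*=(h_c\ot\id)\Delta$. For $a_1,\dots,a_n\in\mc O$ and
$\eta_1,\dots,\eta_n\in L^2(\G)$, \eqref{eq:flip} gives
\[
\sum_{i,j}\pp{L_x^*(a_i^*a_j)\eta_j}{\eta_i}=\pp{\Delta(c)Z}{Z}\ge0,
\qquad\text{where } Z=\sum_iJa_i\Omega\ot I\eta_i.
\]
Sums of the matrices $[a_i^*a_j]$ are weak$^*$-dense in $M_n(L^\infty(\dG))_+$
and $L_x^*$ is normal, so $L_x^*$ is $n$-positive. If $x$ were positive
definite, then $h_c\ge0$ by \eqref{eq:Bplus}. This would give
$\pp{cJa\Omega}{Ja\Omega}=h_c(a^*a)\ge0$ for all $a\in\mc O$, and so $c\ge0$.
\end{proof}

\begin{lemma}\label{lem:factor}
Suppose that $A$ is infinite-dimensional and that every finitely supported
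$n$-positive multiplier is positive definite. Let $N=16n^6$. Then every pure
state of $A$ has the form $\sum_{r=1}^Nt_r\,\omega_r\conv\omega_r'$, where
$\omega_r,\omega_r'$ are pure states and $|t_r|\le1$.
\end{lemma}

\begin{proof}
Let $\mc U$ be the set of unital completely positive maps $A\to M_n$, which is
convex and compact for pointwise convergence. For $\phi,\psi\in\mc U$ and a
unit vector $s\in[0,1]^n$, consider the state
\[
\omega_{s,\phi,\psi}=\sum_{i,j}s_is_j\,\phi_{ij}\conv\psi_{ij}.
\]
As $\Delta(A)\subseteq A\ot_{\min}A$, it depends weak$^*$ continuously on
$(s,\phi,\psi)$, so these states form a compact set $\mc S$. By the Schmidt
decomposition, $\mc S$ contains $\omega_{Z,Z}\circ\Delta$ for each unit vector
$Z$ which is a sum of $n$ elementary tensors.

If some state lay outside the closed convex hull of $\mc S$, there would be a
self-adjoint $c\in A$ which is negative at that state and bounded below by a
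positive constant on $\mc S$. By density we could take $c\in\mc O$, and
Lemma~\ref{lem:witness} would contradict our hypothesis. So the closed convex
hull of $\mc S$ is the state space. By Milman's converse to the Krein--Milman
theorem, $\mc S$ contains every pure state.

Let $\omega=\omega_{s,\phi,\psi}$ be pure. The set of $\phi'\in\mc U$ with
$\omega_{s,\phi',\psi}=\omega$ is a non-empty closed face of $\mc U$, so we
may take $\phi$ to be extreme in $\mc U$. We may then do the same for $\psi$.
Let $\phi=Q^*\pi_\phi(\cdot)Q$ be the minimal Stinespring dilation. By
\cite[Theorem~1.4.6]{arveson}, extremality means that $T\mapsto Q^*TQ$ is
injective on $\pi_\phi(A)'$. So this commutant has dimension at most $n^2$,
and $\pi_\phi$ is a direct sum of at most $n^2$ irreducible representations.
Hence $\phi_{ij}$ is a sum of at most $n^2$ coefficients of irreducible
representations, given by vectors of norm at most one. By polarisation, it is
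a linear combination of at most $4n^2$ pure states, with scalars of modulus at
most one. The same holds for $\psi_{ij}$, and expanding
$\omega_{s,\phi,\psi}$ gives at most $n^2(4n^2)^2=N$ terms.
\end{proof}

Losert \cite{losert} proved that a locally compact group $G$ is amenable if
$A(G)$ is the linear span of its products; see also \cite{fgl}. We borrow from
this circle of ideas the device of iterating a factorisation of bounded
length, with singular values in place of the values of functions. A new
difficulty is that only pure states are known to factorise. So we need a pure
state whose Fourier coefficients have no very small singular value.

Put $\tilde v_{ij}=\tau_{-\ii/4}(v_{ij})$, and for $\omega\in A^*$ let
$\omega[v]$ be the scalar matrix $[\omega(\tilde v_{ij})]$. We have
$\sum_i\tilde v_{ii}=\chi_v$ and
$R(\tilde v_{ij})=\tau_{\ii/4}(v_{ji}^*)=\tilde v_{ji}^{\,*}$. In particular
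$\chi_{\bar v}=\chi_v^*$. For states $\omega$ and $\omega'$, it follows that
$(\omega\conv\omega')[v]=\omega[v]\,\omega'[v]$ and
$(\omega\circ R)[v]=\omega[v]^*$. Therefore
\begin{equation}\label{eq:HS}
\Tr(\omega[v]^*\omega[v])=((\omega\circ R)\conv\omega)(\chi_v)\le\|\chi_v\|.
\end{equation}
We write $\re X=(X+X^*)/2$.

\begin{lemma}\label{lem:pure}
Let $v$ be a corepresentation with $\chi_v\ge0$, and put
\[
\gamma(v)=\bigl(\dim v\cdot\|\rho_v^{-1}\|\cdot\Tr\rho_v\bigr)^{-1}.
\]
Then there is a pure state $\omega$ of $A$ with
$\re\omega[v]\ge\frac12\gamma(v)1$.
\end{lemma}

\begin{proof}
For a corepresentation $u$ and a matrix $T$, let
$w(u,T)=\sum_{i,j}T_{ji}\tilde u_{ij}$, so that
$\omega(w(u,T))=\Tr(T\omega[u])$. Let $\mc K$ be the set of all $w(u,T)$ with
$T\ge0$. Direct sums, tensor products and conjugates of corepresentations show
that $\mc K$ is a cone which contains $1$ and is closed under products and
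adjoints. If $u=\bigoplus_ru_r$ with each $u_r$ irreducible, then
$w(u,T)=\sum_rw(u_r,T_r)$, where the $T_r$ are the diagonal blocks of $T$.
Separating the trivial summands, we get
\begin{equation}\label{eq:cone}
h(w)\ge0\quad\text{and}\quad w-h(w)1\in\mc K\qquad(w\in\mc K).
\end{equation}
Call a state $\psi$ \emph{$\mc K$-positive} if $\psi\ge0$ on $\mc K$, that is,
if $\psi[u]\ge0$ for all $u$.

\emph{Step 1. If $w\in\mc K$ is self-adjoint, then the maximum of $\psi(w)$
over all states is attained at a $\mc K$-positive state.}
Adding a scalar, we may assume that $w\ge1$. The states
$\psi_j(a)=h(w^jaw^j)/h(w^{2j})$ are $\mc K$-positive by \eqref{eq:cone}, and
$\psi_j(w)\to\|w\|$ because $h$ is faithful. Take a weak$^*$ cluster point.

\emph{Step 2. If $\psi$ is $\mc K$-positive and $\psi(\chi_v)=\|\chi_v\|$,
then $\psi[v]\ge\gamma(v)1$.}
The state $\psi$ annihilates the positive element $\|\chi_v\|1-\chi_v$, so
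$\psi(a\chi_v)=\|\chi_v\|\psi(a)$ for all $a\in A$. Let $T\ge0$ and
$w=w(v,T)$, and decompose $v=\bigoplus_rv_r$ into irreducibles. Using
$\chi_v=\chi_v^*$, then \eqref{eq:cone} twice, and then \eqref{eq:orth}, we
obtain
\begin{align*}
\|\chi_v\|\Tr(T\psi[v])&=\psi(w\chi_v^*)\ge h(w\chi_v^*)
\ge\sum_rh\bigl(w(v_r,T_r)\chi_{v_r}^*\bigr)\\
&=\sum_r\frac{\Tr(T_r\rho_{v_r})}{\Tr\rho_{v_r}}
\ge\frac{\Tr T}{\|\rho_v^{-1}\|\Tr\rho_v}.
\end{align*}
The claim follows, as $\|\chi_v\|\le\dim v$.

\emph{Step 3. Passing to a pure state.}
Let $p$ be the support function of the compact convex set
$\mc C=\{\re\omega[v]:\omega\text{ a state}\}$ of hermitian matrices. Thus,
for hermitian $T$,
\[
p(T)=\max_{X\in\mc C}\Tr(TX)=\max_\omega\,\omega(\re w(v,T)).
\]
A convex function on a finite-dimensional space is differentiable on a dense
set, so there are positive matrices $T_k\to1$ at which $p$ is differentiable.
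At $T_k$ the maximum over $\mc C$ is attained only at the gradient of $p$. The
maximising states form a closed face of the state space, which contains a pure
state $\omega_k$ and, by Step~1, a $\mc K$-positive state $\psi_k$. By
uniqueness, $\re\omega_k[v]=\psi_k[v]$.

Let $\psi$ be a weak$^*$ cluster point of $(\psi_k)$. It is $\mc K$-positive,
and $\psi(\chi_v)=p(1)=\|\chi_v\|$. By Step~2, $\psi[v]\ge\gamma(v)1$. Hence
$\re\omega_k[v]=\psi_k[v]\ge\frac12\gamma(v)1$ for some $k$.
\end{proof}

Recall that a discrete quantum group is amenable if and only if its dual is
coamenable \cite{tomatsu}.

\begin{theorem}\label{thm:npos}
Let $\G$ be a discrete quantum group and let $n\ge1$. The following are
equivalent.
\begin{enumerate}[(a)]
\item $\G$ is amenable.
\item Every $n$-positive multiplier of $L^1(\dG)$ is completely positive.
\item Every finitely supported $n$-positive multiplier of $L^1(\dG)$ is
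positive definite.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:npos} gives (a)$\implies$(b), and (b)$\implies$(c)
because completely positive multipliers lie in $B_+(\G)$ \cite{daws}. Suppose
that (c) holds but $\dG$ is not coamenable. Then $A$ is infinite-dimensional,
so Lemma~\ref{lem:factor} applies.

There is a corepresentation $u_0$ with $\|\chi_{u_0}\|<\dim u_0$. This is the
criterion of \cite{banica}, and may be seen as in Lemma~\ref{lem:kesten}. The
set of normalised characters $\chi_v/\dim v$ is closed under rational convex
combinations. If they all had norm one, some $\epsilon\in A^*$ of norm one
would equal $1$ on all of them. Then $\epsilon$ would be a state, and each
$[\epsilon(v_{ij})]$ would be a contraction of trace $\dim v$, hence the
identity. So the counit would be bounded on $A$.

Let $u=\bar u_0\ot u_0$, $d=\dim u$ and $b=\|\chi_u\|$. Then
$\chi_u=\chi_{u_0}^*\chi_{u_0}\ge0$ and $b<d$. Fix $k\ge1$ and let
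$v=u^{\ot k}$, so that
\[
\dim v=d^k,\qquad\chi_v\ge0,\qquad\|\chi_v\|=b^k,\qquad\gamma(v)=\gamma(u)^k.
\]
For a matrix $X$, let $a_j(X)$ be its distance in operator norm from the
matrices of rank at most $j$, that is, its $(j+1)$-st singular value. Recall
that
\[
a_{i+j}(X+Y)\le a_i(X)+a_j(Y),\qquad a_{i+j}(XY)\le a_i(X)a_j(Y).
\]
Let $f(j)$ be the supremum of $a_j(\omega[v])$ over all pure states $\omega$.
By \eqref{eq:HS} and Lemma~\ref{lem:factor} respectively,
\[
(j+1)f(j)^2\le b^k,\qquad f(2Nj)\le Nf(j)^2.
\]
For $j_0=\lfloor4N^2b^k\rfloor$, the first inequality gives
$Nf(j_0)\le\frac12$. The second then gives, by induction,
\begin{equation}\label{eq:double}
Nf\bigl((2N)^lj_0\bigr)\le2^{-2^l}\qquad(l\ge0).
\end{equation}
On the other hand, if $\re X\ge\delta1$ then every singular value of $X$ is at
least $\delta$. So Lemma~\ref{lem:pure} shows that
\begin{equation}\label{eq:lower}
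f(j)\ge\tfrac12\gamma(u)^k\qquad(j<d^k).
\end{equation}

Choose an integer $q$ with $(d/b)^q>2N$. Given $l$, take $k=q(l+2)$. Then
$(2N)^lj_0\le(2N)^{l+2}b^k<d^k$, and \eqref{eq:double} and \eqref{eq:lower}
yield
\[
\tfrac12\gamma(u)^{q(l+2)}\le2^{-2^l}.
\]
This is false for large $l$.
\end{proof}

\begin{cor}
Let $\Gamma$ be a non-amenable discrete group. For every $n$ there is a
finitely supported function $x$ on $\Gamma$ such that the map
$\lambda(g)\mapsto x(g)\lambda(g)$ is $n$-positive on $\vn(\Gamma)$ but not
completely positive.
\end{cor}

Discreteness cannot be omitted from Theorem~\ref{thm:npos}.

\begin{example}\label{ex:nondiscrete}
Let $G=\mathbb F_2\times\prod_{j\ge1}S_3$, where $S_3$ is the symmetric group.
This locally compact group is not amenable, but every $1$-positive multiplier
of $A(G)$ is completely positive.

Indeed, let $x\in C_b(G)$ be such that $\lambda(g)\mapsto x(g)\lambda(g)$ is
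positive on $\vn(G)$, and let $G_k=\mathbb F_2\times S_3^k\subseteq G$. Fix
$k$ and $r$. For $l\ge k$, let $\iota_l\colon G_k\times S_3^r\to G$ be the
embedding which places $S_3^r$ in the coordinates $l+1,\dots,l+r$. Its range
is a closed subgroup, so it induces an embedding of group von Neumann
algebras. Hence multiplication by $x\circ\iota_l$ preserves the elements of
$\C[G_k\times S_3^r]$ which are positive in the regular representation. As
$l\to\infty$, we have $x(\iota_l(g,s))\to x(g)$ by continuity. So
multiplication by $x$, tensored with the identity map, preserves positivity on
$\C[G_k]\ot\C[S_3^r]$.

Now $M_{2^r}$ is a direct summand of $\C[S_3^r]$. For
$g_1,\dots,g_{2^r}\in G_k$, it follows that
$[x(g_i^{-1}g_j)\lambda(g_i^{-1}g_j)]\ge0$, and so $[x(g_i^{-1}g_j)]\ge0$. As
$r$ is arbitrary and $\bigcup_kG_k$ is dense in $G$, the function $x$ is
positive definite, and the multiplier is completely positive.
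\end{example}

\end{document}
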